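\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ri}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cd}{{\cal D}}
\newcommand{\hb}{\overline h}

\begin{document}

\begin{center}
{\Large{\bf An elementary proof of the kernel bounds}}\\[2mm]
{\Large{\bf for operators of Gru\v{s}in type}}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H$ be a divergence form operator on $L_2(\Ri^n\times\Ri^m)$ whose
measurable, real symmetric coefficients are comparable with those of a
generalized Gru\v{s}in operator. Robinson and Sikora proved that the semigroup
$S_t=e^{-tH}$ is conservative and that
\[
0\leq K_t(x\,;y)\leq a\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}
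\]
where $K_t$ is the kernel of $S_t$ and $B(x\,;r)$ is the Riemannian ball.

We give a short, self-contained proof of both statements for the full range of
parameters. Averaging over translations directed away from the degeneracy gives
a Nash inequality. This turns the usual weighted energy estimate into a linear
differential inequality, and one integration gives the kernel bound together
with its Gaussian factor. The proof needs no Fourier analysis, no wave equation,
no iteration and no formula for the distance.
\end{abstract}

\section{Introduction}\label{S1}

The subject of this note is the heat semigroup of the degenerate operators
\[
H=-\sum^d_{i,j=1}\partial_i\,c_{ij}\,\partial_j
\]
introduced by Robinson and Sikora in \cite{RS08}. Let $d=n+m$ with $n\geq1$ and
$m\geq0$, and write $x=(x_1,x_2)\in\Ri^n\times\Ri^m$. (If $m=0$ all terms
involving $x_2$ are to be omitted.) As in \cite{RS08} the symbol
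$s^{(\alpha,\alpha')}$ stands for $s^\alpha$ when $0\leq s\leq1$ and for
$s^{\alpha'}$ when $s\geq1$. Fix $\delta_1,\delta_1'\in[0,1)$ and
$\delta_2,\delta_2'\geq0$ and set $\omega_i(s)=s^{(\delta_i,\delta_i')}$. The
only assumptions on $C=(c_{ij})$ are that it is measurable, real and symmetric
and that, for some $b\geq1$,
\begin{equation}
b^{-2}\,C_\delta\leq C\leq b^2\,C_\delta\;,\qquad
C_\delta(x)=\omega_1(|x_1|)^2\,I_n\oplus\omega_2(|x_1|)^2\,I_m\;,
\label{eC}
\end{equation}
almost everywhere. The operator $H$, the semigroup $S$ and the distance
$d(\cdot\,;\cdot)$ are defined in Section~\ref{S2}, exactly as in \cite{RS08}.

The main results of \cite{RS08}, Theorems~6.1 and 6.4, are the conservation
property $S_t\one=\one$ and the kernel bound displayed in the abstract. We prove
both. The kernel bound is obtained directly in the stronger form
\[
0\leq K_t(x\,;y)\leq a_\varepsilon\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}\,
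e^{-d(x;y)^2/(4(1+\varepsilon)t)}\;,
\]
which is Corollary~6.6 of \cite{RS08}. No result of that paper is used.

\smallskip

The original proof derives a uniform bound on $K_t$ from fractional Hardy
inequalities and operator monotonicity, with a separate treatment of the case
$n=1$, $\delta_1\vee\delta_1'\geq1/2$. It then localizes the bound by a wave
equation comparison with a non-degenerate operator. It also relies on two-sided
estimates of the distance and the volume. Later work offers two other routes.
The first is through the Poincar\'e inequality and the parabolic Harnack theory
\cite{RS14}. This starts from the geometric estimates of \cite{RS08}, and the
Poincar\'e inequality fails in the case just mentioned. The second is through
the general theorem of Boutayeb, Coulhon and Sikora \cite{BCS} that, on doubling
spaces, local Nash inequalities such as those of Kigami \cite{Kig} imply
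pointwise kernel bounds. Its proof passes through Gagliardo--Nirenberg
inequalities and finite propagation speed, and the hypotheses would still have
to be verified for $H$. The Lie group method of \cite{DS} concerns smooth vector
fields, and the Sobolev inequalities of \cite{He} take the bounds of \cite{RS08}
as input. Strongly degenerate heat kernels are also the subject of the preprint
\cite{Bou}; its text was not available to us and we make no comparison with it.

\smallskip

The present proof rests on two observations. First, if $x_1$ and $z_1$ lie in
the same orthant of $\Ri^n$ then translation by $z_1$ can only increase the
coefficients $C_\delta$. This gives a Nash inequality for all values of the
parameters at once (Section~\ref{S3}). Secondly, differentiating a Gaussian
weighted $L_2$-norm in time produces a confining potential which is usually
discarded. If it is retained it absorbs the region near the degeneracy where the
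local Nash inequality is unavailable (Section~\ref{S4}). The only geometric
information then required is an upper bound on the volume of balls, and this
comes from one test function (Section~\ref{S5}).

The ingredients have well-known antecedents. The combination of an energy
inequality with $L_1$-contractivity is due to Nash \cite{Nash}. Deriving Nash
inequalities by averaging translations is the pseudo-Poincar\'e method (see
\cite{Rob} and \cite{Sal}), and integration along curves adapted to a diagonal
degenerate matrix goes back to Franchi and Lanconelli \cite{FL}. The Gaussian
weight is that of Aronson \cite{Aro}, and the passage from weighted $L_2$-bounds
to pointwise Gaussian bounds follows Grigor'yan \cite{Gri94} \cite{Gri97}. The
closest precedent for Section~\ref{S4} that we know is the work of Mourrat and
Otto \cite{MO} on random walks. Their anchored Nash inequality contains a
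weighted $L_2$-term, as does Corollary~\ref{cN} below. They control this term by
a second differential inequality and a bootstrap, whereas here it is cancelled
by the time derivative of the weight. Our proof of conservation is a version of
the weighted energy method of Gaffney \cite{Gaf} and Davies \cite{Dav}.

\section{Preliminaries}\label{S2}

In this section we define the operator and introduce the function which will
stand in for the volume. All functions are real. The letter $a$ denotes a
positive constant which may change from line to line. It depends only on $n$,
$m$, $b$, the four indices and, where these occur, the parameters $\theta$ and
$\varepsilon$. The gradient in the variable $x_i$ is denoted by $\nabla_i$.

Set $\Gamma(\varphi,\chi)=\nabla\varphi\cdot C\,\nabla\chi$ and
$\Gamma(\varphi)=\Gamma(\varphi,\varphi)$. The form $h$ is given by
$h(\varphi)=\int\Gamma(\varphi)$ on the domain $D(h)$ of those
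$\varphi\in W^{1,2}(\Ri^d)$ for which the integral is finite. Let
$U=\{x:x_1\neq0\}$. This set is open and its complement is null.

\begin{lemma}\label{lform}
The form $h$ is closable and its closure $\hb$ is a Dirichlet form. Each
$\varphi\in D(\hb)$ belongs to $W^{1,2}_{\rm loc}(U)$ and
$\hb(\varphi)=\int_U\Gamma(\varphi)$. If $w\in W^{1,\infty}(\Ri^d)$ and
$\Gamma(w)$ is bounded then $w\,D(\hb)\subseteq D(\hb)$.
\end{lemma}

\begin{proof}
Suppose $\varphi_k\in D(h)$, $\varphi_k\to\varphi$ in $L_2$ and
$h(\varphi_k-\varphi_l)\to0$. Then $C^{1/2}\nabla\varphi_k$ has a limit $G$ in
$L_2$. Since $C^{-1}$ is locally bounded on $U$ it follows that
$\nabla\varphi=C^{-1/2}G$ on $U$. In particular $\varphi=0$ implies $G=0$. This
proves closability and the formula for $\hb$. The map
$\varphi\mapsto(0\vee\varphi)\wedge1$ preserves $D(h)$ and does not increase
$h$, and the closure of a closable form with this property is a Dirichlet form
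(\cite{FOT}, Theorem~3.1.1). The last statement follows by closure from
$h(w\varphi)\leq2\,\|w\|_\infty^2\,h(\varphi)
+2\,\|\Gamma(w)\|_\infty\|\varphi\|_2^2$.
\end{proof}

Let $H$ be the self-adjoint operator associated with $\hb$ and $S_t=e^{-tH}$.
Since $\hb$ is a Dirichlet form, $S_t$ preserves positivity and is contractive
on $L_1$ and $L_\infty$ (see \cite{FOT}, Section~1.4). Further let
\[
\cd=\{\psi\in W^{1,\infty}(\Ri^d):\Gamma(\psi)\leq1\}\;,\qquad
d(x\,;y)=\sup_{\psi\in\cd}\,(\psi(x)-\psi(y))
\]
and $B(x\,;r)=\{y:d(x\,;y)<r\}$. Elements of $\cd$ are identified with their
bounded Lipschitz representatives. The set $\cd$ is stable under change of sign,
addition of constants and taking the maximum of two elements.

\smallskip

Next set $\gamma_i=\delta_i\vee\delta_i'$. Then $\gamma_1<1$ and
\begin{equation}
\omega_i(s)\leq\omega_i(\lambda s)\leq\lambda^{\gamma_i}\,\omega_i(s)
\label{escale}
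\end{equation}
for all $s>0$ and $\lambda\geq1$. Consequently $s\mapsto s/\omega_1(s)$ is an
increasing bijection of $(0,\infty)$ and its inverse $R$ satisfies
$R(\lambda r)\leq\lambda^{1/(1-\gamma_1)}R(r)$ for $\lambda\geq1$. For
$\rho\geq0$ and $r>0$ define
\begin{equation}
M=\rho\vee R(r)\;,\qquad \ell_i=r\,\omega_i(M)\;,\qquad
V(\rho\,;r)=\ell_1^{\,n}\,\ell_2^{\,m}\;.
\label{eV}
\end{equation}
One should think of $\ell_1$ and $\ell_2$ as the Euclidean widths of a ball of
radius $r$ whose centre has $|x_1|=\rho$. The definition of $R$ gives
\begin{equation}
\ell_1\leq M\;,\quad\mbox{with equality if }M=R(r)\;.
\label{eM}
\end{equation}
Moreover, $V$ is continuous, it is non-decreasing in each variable and
\begin{equation}
V(\lambda\rho\,;\lambda r)\leq\lambda^{2\nu}\,V(\rho\,;r)
\label{edoub}
\end{equation}
for all $\lambda\geq1$, where $2\nu=d+(n\gamma_1+m\gamma_2)/(1-\gamma_1)$.

\section{Nash estimates}\label{S3}

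We now establish the one functional inequality needed in the sequel.

\begin{prop}\label{pN}
There is an $a_1>0$ such that
\[
\|\varphi\|_2^2\leq a_1\Big(r^2\,\hb(\varphi)+\|\one_{X^{\rm c}}\varphi\|_2^2
+V(\rho\,;r)^{-1}\|\one_X\varphi\|_1^2\Big)
\]
for all $\rho\geq0$, $r>0$, all measurable $X\subseteq\{x:|x_1|\geq\rho\}$ and
all $\varphi\in D(\hb)\cap L_1$.
\end{prop}

\begin{proof}
Let $O$ be one of the $2^n$ closed orthants of $\Ri^n$. With the notation
(\ref{eV}) set
\[
E=\{x:x_1\in O,\ |x_1|\geq\rho\}\;,\qquad
Q=\{z:z_1\in O,\ \ell_1/2\leq|z_1|\leq\ell_1,\ |z_2|\leq\ell_2\}\;.
\]
Then $|Q|$ is a constant multiple of $V(\rho\,;r)$.

First we estimate the translations $(T_z\varphi)(x)=\varphi(x+z)$. Let $x\in E$,
$z\in Q$ and $s\in(0,1]$. Since $x_1\cdot z_1\geq0$ one has
\[
|x_1+sz_1|\geq\rho\vee(s\,\ell_1/2)\geq s\,M/2\;.
\]
The last step is clear if $M=\rho$ and follows from (\ref{eM}) otherwise. Hence
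$\omega_i(M)\leq(2/s)^{\gamma_i}\,\omega_i(|x_1+sz_1|)$ by (\ref{escale}). But
$|z_i|\leq r\,\omega_i(M)$, so (\ref{eC}) gives
\begin{equation}
|z_i\cdot\nabla_i\varphi|\leq a\,r\,s^{-\gamma_i}\,\Gamma(\varphi)^{1/2}
\label{egrad}
\end{equation}
almost everywhere on $E+(sz_1,0)$. Now for $\varphi\in D(h)\subseteq W^{1,2}$
one has the identity
\[
T_z\varphi-\varphi=\int^1_0ds\,T_{(sz_1,0)}(z_1\cdot\nabla_1\varphi)
+\int^1_0ds\,T_{(z_1,sz_2)}(z_2\cdot\nabla_2\varphi)
\]
in $L_2$. Apply (\ref{egrad}) to the first integrand. Since $E$ is invariant
under translations in $x_2$, the case $s=1$ of (\ref{egrad}) applies to the
second. Minkowski's inequality then gives
\begin{equation}
\|\one_E\,(T_z\varphi-\varphi)\|_2\leq
a\,r\,\Big(\int^1_0ds\,s^{-\gamma_1}+1\Big)\,\hb(\varphi)^{1/2}\;.
\label{etrans}
\end{equation}
The integral is finite because $\gamma_1<1$. By closure (\ref{etrans}) holds for
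all $\varphi\in D(\hb)$.

Secondly, let $A=|Q|^{-1}\int_Qdz\,T_z$. This is convolution with a probability
density whose $L_2$-norm is $|Q|^{-1/2}$. Thus $\|A\|_{2\to2}\leq1$ and
$\|A\|_{1\to2}\leq|Q|^{-1/2}$. Writing
$\varphi=(\varphi-A\varphi)+A(\one_{X^{\rm c}}\varphi)+A(\one_X\varphi)$ and
averaging (\ref{etrans}) over $Q$ one finds
\[
\|\one_E\,\varphi\|_2\leq a\,r\,\hb(\varphi)^{1/2}
+\|\one_{X^{\rm c}}\varphi\|_2+|Q|^{-1/2}\,\|\one_X\varphi\|_1\;.
\]
The proposition follows because the $2^n$ sets $E$, together with $X^{\rm c}$,
cover $\Ri^d$.
\end{proof}

We shall take for $X$ a sublevel set of a function which grows as one moves from
$|x_1|=\rho$ towards the degeneracy. Set $\psi_0=0$ and, for $\rho>0$,
\[
\psi_\rho(x)=(\rho-|x_1|)_+/(b\,\omega_1(\rho))\;.
\]
Then $\psi_\rho\in\cd$ by (\ref{eC}) and the monotonicity of $\omega_1$.

\begin{cor}\label{cN}
For each $L\geq1$ there is an $a_L>0$ with the following property. If
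$\rho\geq0$, $t>0$, $\psi\in\cd$, $\psi\geq\psi_\rho$ and
$X=\{x:\psi(x)\leq L\,t^{1/2}\}$ then
\[
a_1^{-1}L^2\,\|\varphi\|_2^2\leq t\,\hb(\varphi)+t^{-1}\|\psi\varphi\|_2^2
+a_L\,V(\rho\,;t^{1/2})^{-1}\|\one_X\varphi\|_1^2
\]
for all $\varphi\in D(\hb)\cap L_1$.
\end{cor}

\begin{proof}
Set $r=t^{1/2}/L$ and $\lambda=2bL^2$. If $\rho\leq R(\lambda r)$ set $\rho'=0$.
Otherwise set $\rho'=\rho/2$. In the latter case
$\rho>\lambda r\,\omega_1(\rho)$, so each $x\in X$ satisfies
\[
\rho-|x_1|\leq b\,L\,t^{1/2}\,\omega_1(\rho)=\lambda r\,\omega_1(\rho)/2<\rho/2\;.
\]
Thus in both cases $X\subseteq\{x:|x_1|\geq\rho'\}$ and
$\rho\leq(\lambda\rho')\vee R(\lambda r)$. Since $t^{1/2}\leq\lambda r$ it
follows from (\ref{eV}) and (\ref{edoub}) that
\[
V(\rho\,;t^{1/2})\leq V(\lambda\rho'\,;\lambda r)\leq\lambda^{2\nu}\,V(\rho'\,;r)\;.
\]
Now apply Proposition~\ref{pN} with $\rho'$ and $r$, and use
$\|\one_{X^{\rm c}}\varphi\|_2^2\leq L^{-2}t^{-1}\|\psi\varphi\|_2^2$.
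\end{proof}

\section{Weighted estimates}\label{S4}

In this section we convert Corollary~\ref{cN} into a bound on the semigroup. The
point is that the first two terms on the right hand side of the corollary are
precisely those dissipated by a Gaussian weighted norm, while the constant on
the left can be made as large as one wishes.

\begin{prop}\label{pW}
For each $\theta\in(0,1/4)$ there is an $a>0$ such that
\[
\|e^{\theta\psi^2/T}S_T\varphi\|_2^2\leq a\,V(\rho\,;T^{1/2})^{-1}\,\|\varphi\|_1^2
\]
for all $T>0$, $\rho\geq0$, all $\psi\in\cd$ with $\psi\geq\psi_\rho$ and all
$\varphi\in L_1\cap L_2$ with $\psi\varphi=0$.
\end{prop}

\begin{proof}
Fix $\tau\in(0,T)$. For $t\geq\tau$ set
\[
u_t=S_{t-\tau}\varphi\;,\qquad w_t=e^{\theta\psi^2/t}\;,\qquad
f_t=w_tu_t\;,\qquad J(t)=\|f_t\|_2^2\;.
\]
Since $\psi$ is bounded, $J$ is continuous for $t\geq\tau$ and continuously
differentiable for $t>\tau$. Since $\psi\varphi=0$ one has
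$J(\tau)=\|\varphi\|_2^2$. For $t>\tau$ one has $u_t\in D(H)$, and
Lemma~\ref{lform} shows that $f_t$ and $w_t^2u_t$ are in $D(\hb)$. The product
and chain rules give
\[
\Gamma(u_t,w_t^2u_t)=\Gamma(f_t)-u_t^2\,\Gamma(w_t)
\geq\Gamma(f_t)-4\theta^2t^{-2}\psi^2f_t^2\;.
\]
Therefore, with $\kappa=2\theta(1-4\theta)\in(0,2)$,
\[
t\,J'(t)=-2t\,\hb(u_t,w_t^2u_t)-2\theta\,t^{-1}\|\psi f_t\|_2^2
\leq-\kappa\,\Big(t\,\hb(f_t)+t^{-1}\|\psi f_t\|_2^2\Big)\;.
\]

Now choose $L\geq1$ such that $\kappa\,a_1^{-1}L^2\geq\nu+1$ and apply
Corollary~\ref{cN} to $f_t$. On the set $X$ of the corollary
$w_t\leq e^{\theta L^2}$. Hence
$\|\one_Xf_t\|_1\leq e^{\theta L^2}\|u_t\|_1\leq e^{\theta L^2}\|\varphi\|_1$,
and one obtains the linear inequality
\[
t\,J'(t)+(\nu+1)\,J(t)\leq a\,V(\rho\,;t^{1/2})^{-1}\,\|\varphi\|_1^2\;.
\]
Multiply by $t^\nu$. For $t\leq T$ one has
$V(\rho\,;T^{1/2})\leq(T/t)^\nu\,V(\rho\,;t^{1/2})$ by (\ref{edoub}), and so
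\[
\big(t^{\nu+1}J(t)\big)'\leq a\,T^\nu\,V(\rho\,;T^{1/2})^{-1}\,\|\varphi\|_1^2\;.
\]
Integration from $\tau$ to $T$ gives
\[
\|w_TS_{T-\tau}\varphi\|_2^2=J(T)\leq(\tau/T)^{\nu+1}\|\varphi\|_2^2
+a\,V(\rho\,;T^{1/2})^{-1}\,\|\varphi\|_1^2\;.
\]
The statement follows in the limit $\tau\to0$.
\end{proof}

The choice $\rho=0$, $\psi=0$ shows that $S_t$ is bounded from $L_1$ to $L_2$.
By self-adjointness and the semigroup property it is then bounded from $L_1$ to
$L_\infty$. Hence, by the Dunford--Pettis theorem, $S_t$ has a bounded
measurable kernel $K_t$. The kernel is non-negative because $S_t$ preserves
positivity.

\section{Volume estimates}\label{S5}

It remains to compare $V$ with the volume of the Riemannian balls. Only one
direction is needed.

\begin{prop}\label{pV}
There is an $a>0$ such that $|B(x\,;r)|\leq a\,V(|x_1|\,;r)$ for all
$x\in\Ri^d$ and $r>0$.
\end{prop}

\begin{proof}
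Use the notation (\ref{eV}) with $\rho=|x_1|$ and set
\[
\phi(y)=r\,\big(1-|y_1-x_1|/\ell_1-|y_2-x_2|/\ell_2\big)_+\;.
\]
Then $\phi(x)=r$, $|\nabla_i\phi|\leq1/\omega_i(M)$ and $\phi$ vanishes outside
the set
\[
P=\{y:|y_1-x_1|\leq\ell_1,\ |y_2-x_2|\leq\ell_2\}\;.
\]
On $P$ one has $|y_1|\leq2M$ by (\ref{eM}). Hence (\ref{eC}) and (\ref{escale})
give $\Gamma(\phi)\leq k^2$ with $k=b\,(4^{\gamma_1}+4^{\gamma_2})^{1/2}$. Thus
$\phi/k\in\cd$ and $d(x\,;y)\geq r/k$ for all $y\notin P$. Consequently
$|B(x\,;r/k)|\leq|P|\leq a\,V(|x_1|\,;r)$. Now replace $r$ by $kr$ and use
(\ref{edoub}).
\end{proof}

\section{Kernel bounds}\label{S6}

We can now prove the two main results. The conservation property is treated
first. Its proof uses a polynomial weight and requires no information on the
balls.

\begin{thm}\label{tcons}
The semigroup $S$ is conservative: if $t>0$ then
\[
(S_t\one)(x)=\int_{\Ri^d}dy\,K_t(x\,;y)=1
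\]
for almost all $x\in\Ri^d$.
\end{thm}

\begin{proof}
Fix an integer $k\geq1\vee\gamma_2$ and set $g(x)=1+|x_1|^{2k}+|x_2|^2$. Then
\[
g(x)\geq(1\vee|x_1|)^{2k}+|x_2|^2\geq1\vee|x|^2\;.
\]
Since $\omega_1(s)\leq1\vee s$ and $\omega_2(s)\leq(1\vee s)^k$ it follows that
\[
\omega_1(|x_1|)\,|\nabla_1g|\leq2k\,g\;,\qquad
\omega_2(|x_1|)\,|\nabla_2g|\leq g\;,\qquad C\leq b^2g\,I\;.
\]
In addition $|\nabla g|\leq a\,g$. Therefore the weight $w=g^{-d}$ satisfies
$w\in W^{1,\infty}$, $\Gamma(w)\leq a\,w^2$ and $w^2g\in L_1$. Let
$\chi_j(x)=(1-|x|/j)_+$. Then $\chi_j\in D(h)$, the $\chi_j$ increase to $\one$
and
\[
\int w^2\,\Gamma(\chi_j)\leq b^2j^{-2}\int w^2g\leq a\,j^{-2}\;.
\]

Now set $u_t=S_t\chi_j$ and $f_t=u_t-\chi_j$. Then $w^2f_t\in D(\hb)$ by
Lemma~\ref{lform}, and the Cauchy--Schwarz inequality gives
\begin{align*}
\Gamma(u_t,w^2f_t)&=w^2\,\Gamma(u_t)-w^2\,\Gamma(u_t,\chi_j)+2\,wf_t\,\Gamma(u_t,w)\\
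&\geq-\tfrac12\,w^2\,\Gamma(\chi_j)-2\,f_t^2\,\Gamma(w)\;.
\end{align*}
Hence
\[
\frac{d}{dt}\,\|wf_t\|_2^2=-2\,\hb(u_t,w^2f_t)\leq a\,\big(j^{-2}+\|wf_t\|_2^2\big)
\]
for $t>0$. Since $f_0=0$ this gives
$\|w\,(S_t\chi_j-\chi_j)\|_2^2\leq j^{-2}e^{at}$. But $S_t\chi_j$ increases to
$S_t\one$ almost everywhere, by monotone convergence. Therefore
$w\,(S_t\one-\one)=0$ by Fatou's lemma, and $w$ is strictly positive.
\end{proof}

Next we turn to the upper bounds. The kernel need not be continuous, so we work
at its Lebesgue points.

\begin{thm}\label{tker}
For each $\varepsilon>0$ there is an $a>0$ such that
\[
0\leq K_t(x\,;y)\leq a\,(|B(x\,;t^{1/2})|\,|B(y\,;t^{1/2})|)^{-1/2}\,
e^{-d(x;y)^2/(4(1+\varepsilon)t)}
\]
for all $t>0$ and almost all $(x,y)\in\Ri^d\times\Ri^d$. In particular the bound
holds without the exponential factor.
\end{thm}

\begin{proof}
Set $\theta=(4(1+\varepsilon))^{-1}$. Fix $t>0$, a Lebesgue point $(x,y)$ of
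$K_t$ and a function $\phi\in\cd$. Let $X$ and $Y$ be the Euclidean balls of
radius $\eta$ centred at $x$ and $y$. Set
\[
\rho=(|x_1|-\eta)_+\;,\qquad\sigma=(|y_1|-\eta)_+\;,\qquad
p=\inf_X\phi\;,\qquad q=\sup_Y\phi\;.
\]
The functions $\psi_X=\psi_\rho\vee(p-\phi)$ and $\psi_Y=\psi_\sigma\vee(\phi-q)$
belong to $\cd$ and vanish on $X$ and $Y$, respectively. Moreover,
$\psi_X+\psi_Y\geq(p-q)_+$, so $2\,(\psi_X^2+\psi_Y^2)\geq(p-q)_+^2$. Therefore
\begin{align*}
\int_{X\times Y}K_t&=(S_{t/2}\one_X,S_{t/2}\one_Y)\\
&\leq e^{-\theta(p-q)_+^2/t}\,\|e^{2\theta\psi_X^2/t}S_{t/2}\one_X\|_2\,
\|e^{2\theta\psi_Y^2/t}S_{t/2}\one_Y\|_2\\[3pt]
&\leq a\,e^{-\theta(p-q)_+^2/t}\,
\big(V(\rho\,;t^{1/2})\,V(\sigma\,;t^{1/2})\big)^{-1/2}\,|X|\,|Y|
\end{align*}
by Proposition~\ref{pW}, with $T=t/2$, and (\ref{edoub}). Divide by $|X|\,|Y|$
and let $\eta\to0$. Since $\phi$ and $V$ are continuous,
\[
K_t(x\,;y)\leq a\,\big(V(|x_1|\,;t^{1/2})\,V(|y_1|\,;t^{1/2})\big)^{-1/2}\,
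e^{-\theta(\phi(x)-\phi(y))_+^2/t}\;.
\]
Neither $a$ nor the set of Lebesgue points depends on $\phi$. Optimizing over
$\phi\in\cd$ replaces $(\phi(x)-\phi(y))_+$ by $d(x\,;y)$, and
Proposition~\ref{pV} completes the proof.
\end{proof}

\section{Concluding remarks}\label{S7}

The translations of Section~\ref{S3} never cross the set $x_1=0$. This is why
the case $n=1$, $\delta_1\vee\delta_1'\geq1/2$, in which the evolution may
separate into two half-spaces \cite{RS08} and the Poincar\'e inequality fails
\cite{RS14}, needs no special treatment.

Finally, the power form of the coefficients has only been used through
(\ref{escale}) and the normalization $\omega_i(1)=1$. Hence
Theorems~\ref{tcons} and \ref{tker} hold, with the same proofs, whenever $C$
satisfies (\ref{eC}) with positive functions $\omega_1,\omega_2$ on $(0,\infty)$
which obey (\ref{escale}) for some $\gamma_1\in[0,1)$ and $\gamma_2\geq0$.

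\end{document}
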